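\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate, mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\de{\delta}
\renewcommand\th{\theta}
\newcommand\ints{{\mathbb Z}}
\newcommand\rats{{\mathbb Q}}
\newcommand\fld{{\mathbb F}}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\pmat[1]{\begin{pmatrix} #1 \end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Distances between Vertex Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the continuous quantum walk $U(t)$ on a graph, each vertex traces out an orbit in complex projective space. Godsil and Smith showed that two vertices whose orbits come close enough are cospectral, and even strongly cospectral. We determine how close is close enough. Let the graph have $n$ vertices and spectral radius $\rho$, and put $\de=1-\sup_t\abs{U(t)_{a,b}}$. We prove that $a$ and $b$ are strongly cospectral if $\de<(2\rho)^{-2n}$, and that there is pretty good state transfer between them if $\de<(4\rho)^{-2n^2}$. Both exponents are optimal up to a constant factor, for all $\rho$ from an absolute constant up to $n$: we construct non-cospectral pairs with $\de\le\rho^{-cn}$, and strongly cospectral pairs with $0<\de\le\rho^{-cn^2}$.
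\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a simple graph on $n$ vertices with at least one edge. Let $A=\sum_\th\th E_\th$ be the spectral decomposition of its adjacency matrix, and let $\rho\ge1$ be the spectral radius. The quantum walk on $X$ is given by $U(t)=\exp(itA)$. A vertex $a$ determines the state $D_a=e_ae_a^T$, and its \textsl{orbit} consists of the states $D_a(t)=U(t)D_aU(-t)$. For distinct vertices $a$ and $b$ we put
\[
	\de=\de(a,b)=1-\sup_{t\ge0}\abs{U(t)_{a,b}}.
\]
In the Frobenius norm $\inf_t\norm{D_a(t)-D_b}^2=2\de(2-\de)$, so $\de$ is the squared distance between the two orbits, up to a factor between two and four.

Three relations on vertices concern us. We call $a$ and $b$ \textsl{cospectral} if $(A^j)_{a,a}=(A^j)_{b,b}$ for all $j\ge0$, and \textsl{strongly cospectral} if $E_\th e_a=\pm E_\th e_b$ for each $\th$. If $\de=0$, there is \textsl{pretty good state transfer} between them. Each of these conditions implies the one before it; the second implication is due to Morris (see \cite{transfer}).

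Godsil and Smith \cite{gs} showed that the first two conditions already hold when $\de$ is small. (We refer to their 2017 preprint.) Their Theorem~13.3 states that $a$ and $b$ are cospectral if $\abs{U(t)_{a,b}}\ge1-1/(8n^4\rho^4)$ for some $t$. The proof depends on the sum of the squared entries of a Vandermonde matrix, and what it supports is the threshold $1/(8n^4\rho^{4n-4})$. Their Lemma~14.3 gives a threshold for strong cospectrality. It is a negative power of the discriminant of the minimal polynomial of $A$, which in terms of $n$ and $\rho$ gives $(2\rho)^{-O(n^2)}$.

Since then, Coutinho et al.\ \cite{irrational} have shown how to decide whether $\de=0$ by computing in the splitting field of $A$. Coutinho, Guo and Schmeits \cite{peak} have studied when the bound $\abs{U(t)_{a,b}}\le\sum_\th\abs{(E_\th)_{a,b}}$ is attained, and Lippner and Shi \cite{loops} have made $\de$ small by means of heavily weighted loops. We know of no earlier improvement of the two thresholds, and of no examples that test them.

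Our first result lowers the exponent for strong cospectrality from quadratic to linear, and provides a threshold for pretty good state transfer itself.

\begin{theorem}\label{thm:lower}
Let $a$ and $b$ be distinct vertices in a graph with $n$ vertices and spectral radius $\rho\ge1$.
\begin{enumerate}[(a)]
	\item If $\de(a,b)<(2\rho)^{-2n}$, then $a$ and $b$ are strongly cospectral.
	\item If $\de(a,b)<(4\rho)^{-2n^2}$, then $\de(a,b)=0$.
\end{enumerate}
\end{theorem}

Our second result shows that both exponents have the right order.

\begin{theorem}\label{thm:upper}
There are absolute constants $c>0$ and $\rho_0$ such that, whenever $\rho_0\le\rho\le n$, there are connected graphs with at most $n$ vertices and maximum valency at most $\rho$ that contain, respectively:
\begin{enumerate}[(a)]
	\item vertices $a$ and $b$ that are not cospectral, with $\de(a,b)\le\rho^{-cn}$;
	\item strongly cospectral vertices $a$ and $b$ with $0<\de(a,b)\le\rho^{-cn^2}$.
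\end{enumerate}
\end{theorem}

The maximum valency bounds the spectral radius. So for graphs with at most $n$ vertices and spectral radius at most $\rho$, where $\rho_0\le\rho\le n$, the best thresholds are
\[
	\begin{array}{ll}
	\rho^{-\Theta(n)}&\text{for cospectrality and for strong cospectrality,}\\[2pt]
	\rho^{-\Theta(n^2)}&\text{for pretty good state transfer.}
	\end{array}
\]
Over all graphs on $n$ vertices they are $n^{-\Theta(n)}$ and $n^{-\Theta(n^2)}$. In particular, Theorem~13.3 of \cite{gs} is false as stated there, and no polynomial threshold can replace it, even for graphs of bounded valency. We do not determine the best constants in the exponents, and our value of $\rho_0$ is large.

The first part of the paper, Sections~\ref{sec:supports}--\ref{sec:pgst}, proves Theorem~\ref{thm:lower}. The second part constructs the examples. There we must arrange that certain eigenvector entries are very small, and also that the walk can bring the phases of the eigenvalues into line. For the latter we show how to extend a matrix by a sparse tail so that its characteristic polynomial becomes irreducible of prime degree.

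\section{Supports and Relations}\label{sec:supports}

Define
\[
	x^\pm=\frac{1}{\sqrt2}(e_a\pm e_b),\qquad w^\pm_\th=\norm{E_\th x^\pm}^2.
\]
Let $\Theta^\pm$ be the set of eigenvalues with $w^\pm_\th\ne0$, and put $\Theta=\Theta^+\cup\Theta^-$. Then $a$ and $b$ are strongly cospectral if and only if $\Theta^+$ and $\Theta^-$ are disjoint. We have $\sum_\th w^\pm_\th=1$ and
\begin{align}
	U(t)_{a,b}&=\frac12\sum_\th e^{it\th}(w^+_\th-w^-_\th),\label{eq:U}\\
	(A^j)_{a,a}-(A^j)_{b,b}&=2\ip{x^+}{A^jx^-}.\label{eq:cosp}
\end{align}

A \textsl{relation} on a finite set $\Sigma$ of real numbers is an integer vector $(\ell_\th)_{\th\in\Sigma}$ such that $\sum\ell_\th=0$ and $\sum\ell_\th\th=0$. The following form of Kronecker's theorem is standard in this subject (compare \cite{banchi,irrational}). It results from applying that theorem to the differences between the elements of $\Sigma$ and a fixed one of them.

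\begin{lemma}\label{lem:kron}
Let $\Sigma'\subseteq\Sigma$, and suppose each relation on $\Sigma$ has even sum over $\Sigma'$. Then there are times $t_j\ge0$ and complex numbers $\gamma_j$ of modulus one such that $\gamma_je^{it_j\th}$ tends to $-1$ for $\th\in\Sigma'$, and to $1$ for $\th\in\Sigma\setminus\Sigma'$.\qed
\end{lemma}

\begin{lemma}\label{lem:overlap}
We have $\de\ge\sum_\th\min\{w^+_\th,w^-_\th\}$. Equality holds if there is no non-zero relation on $\Theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:U},
\[
	\abs{U(t)_{a,b}}\le\frac12\sum_\th\abs{w^+_\th-w^-_\th}=1-\sum_\th\min\{w^+_\th,w^-_\th\}.
\]
For equality, apply Lemma~\ref{lem:kron} with $\Sigma'=\{\th:w^-_\th>w^+_\th\}$.
\end{proof}

When $a$ and $b$ are strongly cospectral, we call a relation on $\Theta$ \textsl{odd} if its sum over $\Theta^-$ is odd. The next lemma is a quantitative version of the criterion for pretty good state transfer in \cite{banchi}.

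\begin{lemma}\label{lem:odd}
Suppose $a$ and $b$ are strongly cospectral, and put $w_\th=(E_\th)_{a,a}$. If there is no odd relation, then $\de=0$. If $\ell$ is an odd relation, then
\[
	\de\ge2\Bigl(\sum_{\th\in\Theta}\ell_\th^2/w_\th\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Here $U(t)_{a,b}=\sum_{\th\in\Theta}\sigma_\th w_\th e^{it\th}$, where $\sigma_\th=\pm1$ on $\Theta^\pm$ and $\sum w_\th=1$. So the first claim follows from Lemma~\ref{lem:kron}.

For the second, fix $t$ and choose $\gamma$ of modulus one with $\gamma U(t)_{a,b}\ge0$. Write $\gamma\sigma_\th e^{it\th}=e^{i\alpha_\th}$ with $\abs{\alpha_\th}\le\pi$. Since $\ell$ is odd, $\sum\ell_\th\alpha_\th$ is an odd multiple of $\pi$. Hence, by Cauchy--Schwarz,
\[
	1-\abs{U(t)_{a,b}}=\sum w_\th(1-\cos\alpha_\th)\ge\frac2{\pi^2}\sum w_\th\alpha_\th^2\ge\frac{2}{\sum\ell_\th^2/w_\th}.\qedhere
\]
\end{proof}

\section{Strongly Cospectral Vertices}

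A single weight $w_\th^\pm$ can be as small as $\rho^{-cn^2}$ without vanishing, as we will see in Section~\ref{sec:second}. But the weights of its algebraic conjugates cannot all be that small.

\begin{lemma}\label{lem:norm}
Let $z$ be an integer vector with $E_\th z\ne0$, and let $O$ be the set of algebraic conjugates of $\th$. Then
\[
	\prod_{\eta\in O}z^TE_\eta z\ge(2\rho)^{-(n-1)\abs O}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the minimal polynomial of $A$, and define the integer polynomial $h(x,y)=(\psi(x)-\psi(y))/(x-y)$. For each eigenvalue $\eta$ we have $h(A,\eta)=\psi'(\eta)E_\eta$. Thus $f(y)=z^Th(A,y)z$ lies in $\ints[y]$ and satisfies $f(\eta)=\psi'(\eta)z^TE_\eta z$. As $f(\th)\ne0$, the product $\prod_{\eta\in O}f(\eta)$ is a non-zero integer. Finally, $\abs{\psi'(\eta)}\le(2\rho)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
If $a$ and $b$ are not strongly cospectral, there is an eigenvalue $\th$ in $\Theta^+\cap\Theta^-$. Apply Lemma~\ref{lem:norm} to $e_a+e_b$ and to $e_a-e_b$, and multiply the results. We find that some conjugate $\eta$ of $\th$ satisfies $4w^+_\eta w^-_\eta\ge(2\rho)^{-2(n-1)}$. By Lemma~\ref{lem:overlap},
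\[
	\de\ge\min\{w^+_\eta,w^-_\eta\}\ge w^+_\eta w^-_\eta\ge(2\rho)^{-2n}.\qedhere
\]
\end{proof}

For cospectrality alone the base can be improved.

\begin{lemma}
If $a$ and $b$ are not cospectral, then $\de\ge\frac1{32}\min\{1,2/\rho\}^{2n-2}$.
\end{lemma}

\begin{proof}
Let $j$ be least such that $(A^j)_{a,a}\ne(A^j)_{b,b}$, so $1\le j\le n-1$. Let $p$ be the monic Chebyshev polynomial of degree $j$ for $[-\rho,\rho]$, which is bounded there by $2(\rho/2)^j$. By \eqref{eq:cosp},
\[
	1\le2\abs{\ip{x^+}{p(A)x^-}}\le4(\rho/2)^j\sum_\th\sqrt{w^+_\th w^-_\th}.
\]
Write $w^+_\th w^-_\th$ as a minimum times a maximum. Then Cauchy--Schwarz and Lemma~\ref{lem:overlap} bound the last sum by $\sqrt{2\de}$.
\end{proof}

\section{Pretty Good State Transfer}\label{sec:pgst}

To use Lemma~\ref{lem:odd} we need a short odd relation. The splitting field of $A$ may have degree exponential in $n$, so we avoid taking coordinates in it and use the trace form, which only involves pairs of eigenvalues. (The trace form is a standard device. For algorithms that find linear relations among the roots of a polynomial, see \cite{combot}.)

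\begin{lemma}\label{lem:short}
Let $\Sigma$ be a set of $m$ algebraic integers in $[-\rho,\rho]$ that is closed under conjugation, where $\rho\ge1$. Then the group of relations on $\Sigma$ is generated by vectors $\ell$ with
\[
	\norm\ell^2\le3^{5m^2/3}\rho^{4(m-1)}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Galois group of $\rats(\Sigma)$, and let $\tau(\alpha)$ be the average of the images of $\alpha$ under $\Gamma$. The field is totally real, so $\tau(\alpha^2)>0$ if $\alpha\ne0$. Hence, for an integer vector $\ell$, we have $\sum_\eta\ell_\eta\eta=0$ if and only if
\[
	\sum_{\eta\in\Sigma}\tau(\th\eta)\ell_\eta=0\qquad\text{for all }\th\in\Sigma.
\]

The number $\tau(\th\eta)$ is the average of $\th'\eta'$ over the $\Gamma$-orbit of the pair $(\th,\eta)$, so it is an integer divided by the size of this orbit. That size is the size of the orbit of $\th$, times the size of the orbit of $\eta$ under the stabilizer $\Gamma_\th$. Let $d_\th$ be the size of the orbit of $\th$, times the product of the sizes of all orbits of $\Gamma_\th$ on $\Sigma$. Then $d_\th\tau(\th\eta)\in\ints$ for all $\eta$. Since $j\le3^{j/3}$ for each positive integer $j$, we have $d_\th\le m3^{m/3}$.

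Adding a row of ones, we see that the relations are the integer vectors in the kernel of an integer matrix with $m$ columns, whose entries are at most $m3^{m/3}\rho^2$ in absolute value. We may assume its rank is at most $m-1$. By Cramer's rule and Hadamard's inequality, the kernel has a basis over $\rats$ of integer vectors with entries bounded by
\[
	K=(m^{3/2}3^{m/3}\rho^2)^{m-1}.
\]
Each relation is an integer combination of these vectors, plus a relation whose coordinates in this basis lie in $[0,1)$. So there are generators with entries bounded by $mK$. These satisfy
\[
	\norm\ell^2\le m^3K^2=m^{3m}3^{2m(m-1)/3}\rho^{4(m-1)},
\]
and $m^{3m}\le3^{m^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose $0<\de<(4\rho)^{-2n^2}$. By part (a), the vertices are strongly cospectral, and so by Lemma~\ref{lem:odd} there is an odd relation. Lemma~\ref{lem:norm} with $z=e_a$ shows that $\Theta$ is closed under conjugation. As each factor in that lemma is at most one, it also shows that $w_\th\ge(2\rho)^{-n(n-1)}$ on $\Theta$. One of the generators in Lemma~\ref{lem:short} must be odd, and Lemma~\ref{lem:odd} now gives
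\[
	\de^{-1}\le3^{5n^2/3}\rho^{4(n-1)}(2\rho)^{n(n-1)}\le16^{n^2}\rho^{2n^2},
\]
because $3^{5/3}<8$ and $(n+4)(n-1)\le2n^2$. This is a contradiction.
\end{proof}

\section{Irreducible Characteristic Polynomials}

To bound $\de$ from above we must control the relations on the eigenvalues. Irreducibility has been used for this purpose before, for instance by Eisenberg, Kempton and Lippner \cite{ekl}, who obtain it from a transcendental potential. We need it for integer matrices with small entries. The first lemma is classical.

\begin{lemma}\label{lem:prime}
Let $f\in\ints[x]$ be irreducible of prime degree $N$, and let $g\in\ints[x]$ be non-zero with degree less than $N$. If an integer combination of the roots of $f$ lies in the splitting field of $g$, then its coefficients are all equal.
\end{lemma}

\begin{proof}
The Galois group of $fg$ contains an element $\gamma$ of order $N$. It fixes the roots of $g$, and so it permutes those of $f$ in a single cycle. If $\th$ is a root of $f$, we can write our combination as $p(\gamma)\th$, where $p\in\ints[x]$ has degree less than $N$. Then $(\gamma-1)p(\gamma)\th=0$. If the $N$ coefficients of $p$ are not all equal, then $p$ is coprime to the irreducible polynomial $1+x+\dots+x^{N-1}$. Thus the greatest common divisor of $(x-1)p(x)$ and $x^N-1$ is $x-1$, and $\gamma\th=\th$, which is false.
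\end{proof}

The next lemma is a sparse symmetric companion form; for related pencils see \cite{av}.

\begin{lemma}\label{lem:companion}
Let $g\in\fld_5[x]$ be monic of degree $2d\ge2$. There is a symmetric matrix $R$ over $\fld_5$, block tridiagonal with $2\times2$ blocks, and a vector $z$ supported on the first two coordinates, such that
\[
	\det(xI-R)=g,\qquad z^T\adj(xI-R)z=1.
\]
\end{lemma}

\begin{proof}
As $2$ is invertible, we can choose $s\in\fld_5$ and a symmetric tridiagonal $d\times d$ matrix $C$ with
\[
	g=x^{2d-2}(x-s)^2-\sum_{i,j=1}^dC_{i,j}x^{2d-i-j}.
\]
Let $K$ be the lower bidiagonal $d\times d$ matrix with diagonal $x-s,x,\dots,x$ and subdiagonal entries $-1$. The vector $v=K^{-1}e_1$ has entries $v_i=x^{1-i}/(x-s)$, and so $1-v^TCv=gv_d^2$. Put
\[
	\Pi=\pmat{-C&K^T\\K&-e_1e_1^T}=xF-G,\qquad F=\pmat{0&I\\I&0},
\]
where $G$ is constant and symmetric. Consider the solution of $\Pi\binom{y}{y'}=\binom{e_d}{0}$. The second block row gives $y=y'_1v$. Multiplying the first by $v^T$ gives $y_1'(1-v^TCv)=v_d$. Hence $y_d=1/g$.

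Reorder the coordinates as $y_d,y'_d,\dots,y_1,y'_1$. Then $(\Pi^{-1})_{1,1}=1/g$, the matrix $G$ is block tridiagonal, and $F=W^TW$ over $\fld_5$, where $W$ is block diagonal with blocks $\left(\begin{smallmatrix}1&3\\2&4\end{smallmatrix}\right)$. Take $R=W^{-T}GW^{-1}$ and $z=W^{-T}e_1$. Then $z^T(xI-R)^{-1}z=1/g$. So $g$ divides $\det(xI-R)$, and both are monic of degree $2d$. The two claims follow.
\end{proof}

We use one deep result, a consequence of Weil's Riemann hypothesis for curves (see \cite[Chapters~4 and~9]{rosen}). Let $P\in\fld_5[x]$ have degree $m$ and let $\chi$ be a non-principal Dirichlet character modulo $P$. Then
\begin{equation}\label{eq:weil}
	\Bigl|\sum_f\Lambda(f)\chi(f)\Bigr|\le(m-1)5^{N/2},
\end{equation}
where $f$ runs over the monic polynomials of degree $N$. Here $\Lambda(f)=\deg\pi$ if $f$ is a power of a monic irreducible polynomial $\pi$, and $\Lambda(f)=0$ otherwise. We also have $\sum_f\Lambda(f)=5^N$.

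\begin{lemma}\label{lem:tail}
Let $Y$ be a real symmetric matrix of odd order $m\ge3$, and let $u$ be an index. Let $P$ and $Q$ be the characteristic polynomials of $Y$, and of $Y$ with row and column $u$ deleted. Suppose they have integer coefficients and are coprime modulo $5$. Then there are an integer matrix $R$ and an integer vector $z$, of the shape given in Lemma~\ref{lem:companion}, such that
\[
	J=\pmat{Y&e_uz^T\\ze_u^T&R}
\]
has prime order $N$ with $3m\le N\le6m$, and its characteristic polynomial is an irreducible element of $\ints[x]$. Only the residues of $R$ and $z$ modulo $5$ matter.
\end{lemma}

\begin{proof}
Choose a prime $N$ between $3m$ and $6m$, and work over $\fld_5$. The only reducible prime powers of degree $N$ are the five $N$-th powers of linear polynomials. By \eqref{eq:weil} and the orthogonality of characters, the sum of $\Lambda(f)$ over the monic $f$ of degree $N$ with $f\equiv-Q\pmod P$ is at least
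\[
	5^{-m}(5^N-5)-(m-1)5^{N/2}\ge5^{N/2}-1>5.
\]
(Here we used $5^{N/2-m}\ge5^{m/2}\ge m$.) So one such $f$ is irreducible. The polynomial $g=(f+Q)/P$ is monic of even degree $N-m$. Take $R$ and $z$ from Lemma~\ref{lem:companion} and lift them to the integers, keeping $R$ symmetric and the zero entries outside the pattern zero. By taking a Schur complement,
\[
	\det(xI-J)=P\det(xI-R)-Q\,z^T\adj(xI-R)z.
\]
This monic integer polynomial reduces to $Pg-Q=f$ modulo $5$.
\end{proof}

\section{From Matrices to Graphs}\label{sec:graphs}

We will design our examples as weighted graphs, that is, as symmetric matrices. In this section we convert them to simple graphs, at the cost of a constant factor in the number of vertices. Throughout the rest of the paper,
\[
	k=16,\quad q\ge64\text{ is a power of two},\quad B=4q^2,
\]
and $L$ is a positive multiple of $2B$. Let $\Delta$ be the weighted path on $2L$ vertices, with zero diagonal, whose edge weights are $q,1,q,\dots,1,q$. (This is the chain of Su, Schrieffer and Heeger \cite{ssh}.) We first remove the large weights, without adding any vertices.

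\begin{lemma}\label{lem:hadamard}
There is an orthogonal matrix $O$, fixing the first and last standard basis vectors, such that $O^T\Delta O$ has entries in $\{0,\pm1\}$ and its $uv$-entry is zero when $\abs{u-v}>B$.
\end{lemma}

\begin{proof}
Let $H$ be a Hadamard matrix of order $q^2$, so that $H/q$ is orthogonal. Cut the indices into intervals of length $B$, and split each interval into its residue classes $I_1,\dots,I_4$ modulo four. The blocks of $\Delta$ at $(I_1,I_2)$, $(I_2,I_3)$ and $(I_3,I_4)$ are $qI$, $I$ and $qI$. Every other edge has weight one and joins a class $I_4$ to a class $I_1$. Let $O$ act as $H/q$ on each class $I_2$ and each class $I_3$, and trivially elsewhere. The three blocks become $H$, $I$ and $H^T$, and nothing else changes.
\end{proof}

Suppose $\Delta$ occurs on consecutive indices of a larger matrix, and is joined to the rest only at its ends. Replacing it by $O^T\Delta O$ is then an orthogonal change of basis that fixes the other basis vectors. We call this \textsl{recoding}.

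\begin{lemma}\label{lem:blowup}
Let $M$ be a symmetric matrix of order $\nu$ with integer entries in $[0,4k^2)$, and let $\alpha$ and $\beta$ be $01$-vectors of length $\nu$. There is a graph on $4k^2\nu+2$ vertices whose adjacency matrix has an invariant subspace on which it acts, in an orthonormal basis that starts with $e_a,e_b$, as
\[
	\pmat{0&0&2k\alpha^T\\0&0&2k\beta^T\\2k\alpha&2k\beta&M}.
\]
\end{lemma}

\begin{proof}
Replace each index $u$ by a cell of $4k^2$ vertices that induces an $M_{u,u}$-regular graph. Join the cells of $u$ and $v$ by an $M_{u,v}$-regular bipartite graph. Join a new vertex $a$ to all vertices in the cells with $\alpha_u=1$, and $b$ to all those with $\beta_u=1$. With $\{a\}$ and $\{b\}$ the cells form an equitable partition, and we take their normalized characteristic vectors as the basis.
\end{proof}

To deal with negative entries we use a signed double cover. Let $T$ be a symmetric integer matrix indexed by $V=\{1,\dots,\omega\}$. Assume its diagonal entries are bounded in absolute value by $k^2$, its other entries by $k$, and that $T_{u,v}=0$ when $\abs{u-v}>B$. Split $V$ into consecutive intervals $V_1,\dots,V_h$, where $\abs{V_1}=1$, $1\le\abs{V_h}\le B$, and the others have size $B$. Let $S_{u,v}$ be $k^2$ if $u$ and $v$ lie in the same interval, $k$ if they lie in adjacent intervals, and zero otherwise. Then
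\begin{equation}\label{eq:M}
	M=\pmat{S+T&S-T\\S-T&S+T}
\end{equation}
is non-negative. Denote the two copies of $v\in V$ by $v'$ and $v''$, and put $v^\pm=(e_{v'}\pm e_{v''})/\sqrt2$. Then $M$ acts as $2S$ on the vectors $v^+$, and as $2T$ on the vectors $v^-$.

The normalized characteristic vectors of the intervals span an $S$-invariant subspace. On it $S$ acts as the weighted path $\widehat S$ with
\[
	\widehat S_{i,i}=k^2\abs{V_i},\qquad \widehat S_{i,i+1}=k\sqrt{\abs{V_i}\abs{V_{i+1}}}.
\]
We obtain $\widehat S$ from $k^2I+kA(P_h)$, where $P_h$ is the path on $h$ vertices, by multiplying on both sides by a diagonal matrix with entries at least one. Hence its eigenvalues are at least $k^2-2k=224$.

Now apply Lemma~\ref{lem:blowup} with $\alpha=e_{1'}$ and $\beta=e_{1''}$. The matrix $\frac12A$ has an invariant subspace containing $x^+$ and $x^-$, on which it is the direct sum of two weighted graphs:
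\begin{itemize}
	\item $T$, with $x^-$ joined to its first index by an edge of weight $k$;
	\item $\widehat S$, with $x^+$ joined to its first index by an edge of weight $k$.
\end{itemize}
From here on, eigenvalues are those of $\frac12A$. This rescaling does not affect $\de$, the weights $w_\th^\pm$ or the relations.

Each of our two constructions alters $M$ slightly. In both, $M$ will have order at most $60L$, entries at most $2k^2+4$ and row sums at most $2(k^2+2k)B+4$, while $\alpha$ and $\beta$ will each have at most two non-zero entries. We will therefore have
\begin{equation}\label{eq:size}
	\text{at most $2^{16}L$ vertices, and valency at most $2^{12}q^2$.}
\end{equation}

\section{Close Vertices that are not Cospectral}\label{sec:first}

We join $x^-$ to $x^+$ by a weighted path that contains two barriers. Each eigenvalue will be stopped by at least one of them.

\begin{theorem}\label{thm:first}
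There is a graph satisfying \eqref{eq:size} with vertices $a$ and $b$ that are not cospectral, such that $\de(a,b)\le q^{-L/2}$.
\end{theorem}

\begin{proof}
\textsl{The graph.} Let $T_0$ be the weighted path with the following pieces, in order: one index with diagonal entry $0$; then $L$ indices with diagonal entry $k$; then $\Delta$; then one index with diagonal entry $k^2$. All edges outside $\Delta$ have weight one. Recode $T_0$ to get $T$, and form $M$ as in \eqref{eq:M}. Here $\omega=3L+2$, so $V_h=\{\omega\}$ and $h=3L/B+2$ is even.

We make two changes. First, add $4$ to $M_{\omega',\omega'}$. In $\frac12A$ this adds the all-ones matrix on the coordinates $\omega^-,\omega^+$, and so it joins the far ends of $T$ and $\widehat S$ by an edge of weight one. Second, replace $M$ by $M\oplus2Z$, where
\[
	Z=\pmat{k^2&z^T\\z&R}
\]
is a non-negative integer matrix to be chosen. Call the first index of $Z$ by the name $y$, and set $\alpha_y=\beta_y=1$. This joins $x^+$ to $y$ with weight $\sqrt2k$.

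Undo the recoding. On an invariant subspace containing $x^\pm$, the matrix $\frac12A$ now acts as a matrix $J$ of the form in Lemma~\ref{lem:tail}, where $u=y$ and $Y$ is the weighted path
\[
	x^-\ \overset{k}{\text{------}}\ T_0\ \overset{1}{\text{------}}\ \widehat S\text{ (reversed)}\ \overset{k}{\text{------}}\ x^+\ \overset{\sqrt2k}{\text{------}}\ y.
\]
The two diagonal entries where $T_0$ meets $\widehat S$ have been increased by one. The order $m=3L+h+5$ of $Y$ is odd and at most $4L$. Its diagonal entries are integers and the squares of its edge weights are powers of two. So the three-term recurrence shows that $P$ and $Q$ are integer polynomials, coprime modulo $5$.

Choose $R$ and $z$ by Lemma~\ref{lem:tail}, with the diagonal entries of $R$ in $\{k^2,\dots,k^2+4\}$ and all other entries in $\{0,\dots,4\}$. Then $J$ has prime order $N\le24L$, and \eqref{eq:size} holds.

Since $J$ is non-negative and contains a path from $x^-$ to $x^+$, we have $\ip{x^+}{A^jx^-}>0$ for some $j$. By \eqref{eq:cosp}, $a$ and $b$ are not cospectral. The eigenvalues of $J$ are simple, and by Lemma~\ref{lem:prime} there is no non-zero relation on them. So Lemma~\ref{lem:overlap} gives
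\begin{equation}\label{eq:sum}
	\de=\sum_v\min\{v(x^+)^2,v(x^-)^2\},
\end{equation}
where $v$ runs over an orthonormal basis of eigenvectors of $J$.

\medskip
\textsl{The eigenvectors.} We view $J$ as block tridiagonal, with diagonal blocks
\[
	J_0=\pmat{0&k\\k&0},\quad J_1=\dots=J_L=(k),\quad J_{L+1}=\dots=J_{2L}=\pmat{0&q\\q&0},
\]
and a last block $J_{2L+1}$. The first block contains $x^-$ and the last contains $x^+$. Consecutive blocks are joined by a single edge of weight one.

If we delete $x^+$ from $J_{2L+1}$, we are left with two components. One is $Z$, whose off-diagonal row sums are at most $20$. The other is $(k^2)\oplus\widehat S$ plus a positive semidefinite matrix. So both have least eigenvalue at least $224$. By interlacing, all but one of the eigenvalues of $J_{2L+1}$ are at least $224$. The row of $x^+$ has diagonal entry zero and squared norm $3k^2=768$. Since $4-768/228>0$, a Schur complement shows that $J_{2L+1}+4I$ is positive definite. Thus the spectrum of $J_{2L+1}$ lies in $(-4,0]\cup[224,\infty)$.

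Let $v$ be a unit eigenvector of $J$ with eigenvalue $\th$. Let $p_i$ be the norm of its $i$-th block, with $p_{-1}=p_{2L+2}=0$, and let $g_i$ be the distance from $\th$ to the spectrum of $J_i$. Then
\[
	g_ip_i\le p_{i-1}+p_{i+1}.
\]
If $j\le2L$ and $g_0,\dots,g_j\ge2$, induction gives $(g_i-1)p_i\le p_{i+1}$ for $i\le j$, whence $p_0\le\prod_{i\le j}(g_i-1)^{-1}$. The same argument applies from the other end. There are three cases.
\begin{enumerate}[(i)]
	\item $\abs\th\ge q/2$. Then $g_i\ge q/4$ for $0\le i\le L$.
	\item $\abs\th<q/2$ and $\bigl|\abs\th-k\bigr|\ge2$. Then $g_i\ge2$ for $0\le i\le L$, and $g_i\ge q/4$ for $L<i\le2L$.
	\item $\bigl|\abs\th-k\bigr|<2$. Then $g_{2L+1}\ge10$, and $g_i\ge q/4$ for $L<i\le2L$.
\end{enumerate}
So $(q/4-1)^{-L}$ bounds $\abs{v(x^-)}$ in the first two cases, and $\abs{v(x^+)}$ in the third. As $q/4-1\ge\sqrt q$, we conclude from \eqref{eq:sum} that $\de\le24Lq^{-L}\le q^{-L/2}$.
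\end{proof}

\section{Close Vertices without State Transfer}\label{sec:second}

In our second example every odd relation involves one particular eigenvalue $\th_0$. This eigenvalue is exponentially small, and its weight is bounded by a high power of it. Raising a small root to a high power is the idea behind Mignotte's polynomials with close roots \cite{mignotte}, which Abrams et al.\ \cite{gaps} have used to find integer matrices with small eigenvalue gaps.

\begin{theorem}\label{thm:second}
There is a graph satisfying \eqref{eq:size} with strongly cospectral vertices $a$ and $b$ such that $0<\de(a,b)\le q^{-L^2}$.
\end{theorem}

\begin{proof}
\textsl{The graph.} Let $Y$ be the weighted tree, with zero diagonal, on the $m=4L+1$ indices
\[
	t_1,s_1,\ \dots,\ t_L,s_L,\ u_0,u_1,\dots,u_{2L}
\]
defined as follows. The indices $s_1,\dots,s_L,u_0,u_1$ form a path with unit weights, and $u_1,\dots,u_{2L}$ carry $\Delta$. Each $t_i$ is a leaf attached to $s_i$ with weight $\beta_i$, where $\beta_1=k$ and $\beta_i=1$ for $i>1$.

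We check the hypothesis of Lemma~\ref{lem:tail} at $u=u_{2L}$. Suppose $P$ and $Q$ have a common root $\th$ in an extension of $\fld_5$. Then there is a non-zero vector $v$ in the kernel of $\th I-Y$ with $v(u)=0$. This is clear if the kernel has dimension two or more. Otherwise $\adj(\th I-Y)$ is a non-zero multiple of $vv^T$, and its $uu$-entry is $Q(\th)=0$.

All edge weights are non-zero modulo $5$, so $v$ vanishes in turn on $u_{2L},\dots,u_0,s_L$. If $\th\ne0$, it then vanishes in turn on $t_L,s_{L-1},t_{L-1},\dots,t_1$. If $\th=0$, the equations at the leaves give $v(s_i)=0$ for all $i$, and those at the $s_i$ then give $v(t_i)=0$. Either way $v=0$, a contradiction.

Let $J^-$ be the matrix given by Lemma~\ref{lem:tail}, with the entries of $R$ and $z$ in $\{0,\pm1,\pm2\}$. Its order $N$ is an odd prime, at most $6m$. Delete $t_1$ from $J^-$ and recode to get $T$, whose first index is $s_1$. Form $M$ as in \eqref{eq:M}, with two changes: increase $S_{1,1}$ by one, and add a new index $y$ with $M_{y,1'}=M_{y,1''}=2$ and no other non-zero entries. Then \eqref{eq:size} holds.

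On an invariant subspace, $\frac12A$ acts as $J^+\oplus J^-$, where $x^-$ takes the place of $t_1$. The matrix $J^+$ is $\widehat S$, with its first diagonal entry increased by one, and with two leaves $x^+$ and $y$ attached to its first index by edges of weights $k$ and $\sqrt2$. It is a weighted tree whose diagonal entries and squared edge weights are integers, so its characteristic polynomial lies in $\ints[x]$. Its order is $h+2<N$, and its trace $k^2\omega+1$ is odd.

\medskip
\textsl{An odd relation.} The minimal polynomial of $J^-$ on the vector $x^-$ is rational, so by irreducibility $\Theta^-$ consists of all $N$ eigenvalues of $J^-$. Suppose an eigenvector of $J^+$ with non-zero eigenvalue vanishes at $x^+$. Then it vanishes at the first index of $\widehat S$, hence at $y$, and hence everywhere. So the non-zero eigenvalues of $J^+$ are simple and lie in $\Theta^+$. Also $0\in\Theta^+$, since $J^+$ has a null vector with support $\{x^+,y\}$.

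The elements of $\Theta^+$ have degree less than $N$. So $\Theta^+$ and $\Theta^-$ are disjoint, and $a$ and $b$ are strongly cospectral. Set $\ell_\th=\tr J^+$ on $\Theta^-$ and $\ell_\th=-\tr J^-$ on $\Theta^+\setminus\{0\}$, and choose $\ell_0$ so that $\sum\ell_\th=0$. This is a relation, and its sum over $\Theta^-$ is the odd number $N\tr J^+$. By Lemma~\ref{lem:odd}, $\de>0$.

On the other hand, let $\th_0$ be any element of $\Theta^-$. By Lemma~\ref{lem:prime}, each relation on $\Theta$ is constant on $\Theta^-$. So each relation on $\Theta\setminus\{\th_0\}$ vanishes on $\Theta^-\setminus\{\th_0\}$. By Lemma~\ref{lem:kron} we can align all terms of \eqref{eq:U} except the one at $\th_0$, and therefore
\begin{equation}\label{eq:onebad}
	\de\le w^-_{\th_0}.
\end{equation}

\medskip
\textsl{A small weight.} Define a vector $f$ by $f(t_L)=-1$ and $f(u_{2i})=(-1/q)^i$ for $0\le i\le L$, with all other entries zero. Then $Yf=0$, and so
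\[
	\norm{J^-f}=q^{-L}\norm z\le\sqrt8\,q^{-L}.
\]
As $\norm f\ge\sqrt2$, the matrix $J^-$ has an eigenvalue $\th_0$ with $\abs{\th_0}\le2q^{-L}$. By irreducibility $\th_0\ne0$.

Let $v$ be a unit eigenvector for $\th_0$. Put $s_{L+1}=u_0$ and $v(s_0)=0$. For $1\le i\le L$ we have $v(t_i)=\beta_iv(s_i)/\th_0$, and hence
\[
	(\th_0-\beta_i^2/\th_0)\,v(s_i)=v(s_{i-1})+v(s_{i+1}).
\]
Since $\abs{\th_0-\beta_i^2/\th_0}\ge1+1/(2\abs{\th_0})$, induction on $i$ yields $\abs{v(s_i)}\le2\abs{\th_0}\abs{v(s_{i+1})}$. Thus $\abs{v(s_1)}\le(2\abs{\th_0})^L$, and
\[
	\abs{v(t_1)}\le2k(2\abs{\th_0})^{L-1}\le q^{1-(L-1)^2}\le q^{-L^2/2}.
\]
As $w^-_{\th_0}=v(t_1)^2$, the theorem follows from \eqref{eq:onebad}.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\rho_0=2^{40}$. Let $q$ be the largest power of two with $q^4\le\rho$, so that $q\ge2^{10}$ and $q\ge\rho^{1/5}$. Let $L$ be the largest multiple of $2B=8q^2$ with $2^{16}L\le n$. Since $2^{19}q^2\le q^4\le n$, this is positive, and so $L\ge2^{-17}n$. By \eqref{eq:size}, the graphs in Theorems~\ref{thm:first} and~\ref{thm:second} have at most $n$ vertices, and valency at most $2^{12}q^2\le\rho$. They satisfy the required bounds with $c=2^{-37}$. Since $\de<1$, the vertices $a$ and $b$ lie in the same component, and we discard any others.
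\end{proof}

\section{Problems}

What are the best constants in the two exponents? In particular, if $\de_n$ is the least value of $\de$ for a non-cospectral pair in a graph on $n$ vertices, does $\log(1/\de_n)/(n\log n)$ converge?

Lemma~\ref{lem:blowup} forces our examples to have large, although bounded, valency. Does Theorem~\ref{thm:upper} hold for graphs with maximum valency three? Are there trees with non-cospectral vertices for which $\de$ is exponentially small?

Kronecker's theorem gives no bound on the time at which our examples reach high fidelity. How large can $\abs{U(t)_{a,b}}$ be for non-cospectral vertices if $t$ is bounded by a polynomial in $n$?

\end{document}
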